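# Determinantal coherent systems on the Young graph: a Thoma-type theorem for shifted Schur functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The z-systems, which govern harmonic analysis on the infinite symmetric group, belong to a family of harmonic functions on the Young graph that depends on infinitely many parameters. The members of this family correspond to the specializations of the algebra of shifted symmetric functions. We determine all its nonnegative members. They form two series. The first is described by products of Edrei–Thoma type. The second is in bijection with the entire functions of the Laguerre–Pólya class whose zeros are divided into two groups, and it is obtained by a Wiener–Hopf factorization. The principal and complementary series of z-systems correspond to the cosine. As an application, we show that all the resulting spectral measures are concentrated on the face $\gamma=0$ of the Thoma simplex.

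**Contents**

Introduction
§1. Determinantal harmonic functions
§2. The classification theorem
§3. A finite model
§4. Removal of poles
§5. A totally nonnegative kernel
§6. Necessity
§7. Existence and uniqueness in the second series
§8. An application
References

## Introduction

In this paper we find all coherent systems on the Young graph that share the determinantal structure of the z-systems.

The question comes from harmonic analysis. A coherent system determines a spherical representation of the pair $(S(\infty)\times S(\infty),\operatorname{diag}S(\infty))$. Its spectral measure on the Thoma simplex describes the decomposition of that representation. The generalized regular representations of [KOV] lead to the z-systems, and Olshanski [O] began the study of their spectral measures as point processes.

The structure that makes this case solvable appears in Borodin's appendix to [O]. Suppose that a matrix $[m_{pq}]_{p,q\ge0}$ satisfies
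$$
m_{p+1,q}+m_{p,q+1}-(p+q+1)\,m_{pq}=m_{p0}\,m_{0q},\tag{0.1}
$$
and that $t=m_{00}>0$. For a Young diagram with Frobenius coordinates $\lambda=(p_1,\dots,p_d\,|\,q_1,\dots,q_d)$, set
$$
M(\lambda)=\frac{\dim\lambda}{(t)_{|\lambda|}}\,\det[m_{p_iq_j}]_{i,j=1}^d .\tag{0.2}
$$
Then $M$ satisfies the coherence relation [O, Theorem 8.1]. The first column of the matrix can be chosen freely, so there are infinitely many parameters. However, (0.2) gives probability distributions only when the matrix is *totally nonnegative*, that is, when all its minors are nonnegative.

Our problem is to find all totally nonnegative solutions of (0.1). Equivalently, we ask for all homomorphisms $\pi$ from the algebra of shifted symmetric functions to $\mathbb R$ such that
$$
(-1)^{|\lambda|}\pi(s^*_\lambda)\ge0\quad\text{for all }\lambda .
$$
For the ordinary Schur functions, the corresponding question is answered by the Edrei–Thoma theorem [E, T], which is the classification of the characters of $S(\infty)$.

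Borodin and Olshanski [BO1] constructed harmonic functions from homomorphisms $\pi$ and found nonnegative examples: the z-systems, and two families with finite-dimensional spectral measures. Rozhkovskaya [Ro] characterized the z-systems by a multiplicativity condition. Borodin, Olshanski and Strahov [BOS] showed that determinantal identities such as (0.2) lead to determinantal correlation functions. To my knowledge, no classification of the nonnegative solutions was known.

The answer is Theorem 2.3. A solution is encoded by a formal series $H(v)=1+t/v+\cdots$. When the solution is nonnegative, this series has a sum $H^+$ in a right half-plane and a sum $H^-$ in a left half-plane. There are two possibilities. Either the two sums agree and $H$ is a product of Edrei–Thoma type, or
$$
\frac{H^+(v)}{H^-(v)}=1+\frac{\pi}{\cos(\pi v)\,\Psi(v)}
$$
for an entire function $\Psi$ of the Laguerre–Pólya class. Every such $\Psi$ occurs, up to sign. The z-systems are the case where $\Psi$ is a cosine.

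The proof has three ingredients.

1) Nonnegative solutions are constructed as limits of Perron–Frobenius eigenvectors for particles on a finite circle. The eigenvalue equation is the Bethe equation of the equivariant quantum cohomology of a Grassmannian [GK]. In the non-equivariant case, this source of positivity is known from Rietsch [Ri] and Karp [Ka].

2) In the other direction, we remove poles one at a time, adapting the method of Aissen, Schoenberg and Whitney [ASW]. If the process does not separate the singularities of the two sums, we apply the Edrei–Thoma theorem. If it does, a scaling limit of $[m_{pq}]$ is a Pólya frequency function, and we apply Schoenberg's theorem [S].

3) A formula for the mean length of the diagonal of a random diagram determines how the zeros are shared between $H^+$ and $1/H^-$.

The paper is organized as follows. §1 sets up the formalism and §2 states the theorem. §3 treats the finite model. §§4–5 contain the tools for the converse, which is proved in §6. §7 completes the proof. In §8 we apply the results to the random diagrams and the spectral measures.

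## §1. Determinantal harmonic functions

We use the notation of [O]. In particular, $\lambda\searrow\mu$ means that $\lambda$ is obtained from $\mu$ by adding a box, and $d(\lambda)$ is the number of diagonal boxes. A *half-integer* is an element of $\mathbb Z+\frac12$. For $k\in\mathbb Z$ put
$$
(x)_k=\frac{\Gamma(x+k)}{\Gamma(x)},\qquad \varepsilon_k(v)=\frac1{\Gamma(v+k+\frac12)} .
$$
The symbol $\operatorname{Res}$ denotes the coefficient of $1/v$ in an expansion at infinity.

Let $R$ be a real formal Laurent series in $1/v$. Since $\varepsilon_k/\varepsilon_0=v^{-k}+\cdots$, the expression $f=R\,\varepsilon_0$ has a unique formal expansion $f=\sum f_k\varepsilon_k$. We have
$$
f_k=\operatorname{Res}\big[R(v)\,(v+\tfrac12)_{k-1}\big],\qquad (vf)_k=f_{k+1}-(k-\tfrac12)f_k .\tag{1.1}
$$

Let $H=1+t/v+\cdots$ be a real formal series, and let $F=H\varepsilon_0$. Define
$$
\phi(\lambda)=\det\big[(v^{j-1}F)_{\lambda_i-i+1}\big]_{i,j=1}^N ,\tag{1.2}
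$$
where $N$ is any number not less than the number of rows of $\lambda$. The value does not depend on $N$. Put
$$
m_{pq}=\phi((p\,|\,q)),\qquad h_{p+1}=m_{p0},\qquad e_{q+1}=m_{0q},\qquad h_0=e_0=1 .
$$

**Proposition 1.1.**

(i) *$\phi(\lambda)=\det[m_{p_iq_j}]$.*

(ii) *$\sum_{\lambda\searrow\mu}\phi(\lambda)=(t+|\mu|)\,\phi(\mu)$.*

(iii) *The matrix $[m_{pq}]$ satisfies (0.1), and every real solution of (0.1) comes from exactly one $H$.*

(iv) *As formal series,*
$$
H(v)=\sum_{k\ge0}\frac{h_k}{(\frac12+v)_k},\qquad \frac1{H(v)}=\sum_{k\ge0}\frac{e_k}{(\frac12-v)_k},\tag{1.3}
$$
$$
\frac{H(v)/H(w)-1}{v-w}=\sum_{p,q\ge0}\frac{m_{pq}}{(\frac12+v)_{p+1}(\frac12-w)_{q+1}} .\tag{1.4}
$$

*Proof.* (i) The space $W=\mathbb R[v]F$ has a unique basis of the form
$$
f^{(q)}=\varepsilon_{-q}+\sum_{k\ge1}f^{(q)}_k\varepsilon_k,\qquad q\ge0 .
$$
It is unitriangular with respect to the basis $v^qF$, so it can be used in (1.2). The rows with nonpositive indices then become rows of the identity matrix. Expanding along them gives $m_{pq}=(-1)^qf^{(q)}_{p+1}$ and (i).

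(ii) Take $N$ larger than the number of rows of $\mu$. In the determinant for $\phi(\mu)$, apply multiplication by $v$ to each column in turn, and add the results. Only the last column contributes. Expansion along the last row gives $\phi(\mu)$ times a constant independent of $\mu$.

The same sum can be computed by rows, using (1.1). This gives $\sum_{\lambda\searrow\mu}\phi(\lambda)-(|\mu|+\mathrm{const})\phi(\mu)$. The case $\mu=\varnothing$ determines the constants.

(iii) Equation (0.1) is (ii) for the hook $(p\,|\,q)$, combined with (i). A solution of (0.1) is determined by its first column, and the numbers $h_k=F_k$, $k\geq1$, are arbitrary.

(iv) The first formula in (1.3) says that $h_k=F_k$. Denote the second series in (1.3) by $\tilde H$. By (0.1), the right-hand side of (1.4) multiplied by $v-w$ equals $H(v)\tilde H(w)-1$. Setting $w=v$ gives $\tilde H=1/H$. ∎

By (1.4), transposition of diagrams corresponds to the involution $H(v)\mapsto1/H(-v)$. We refer to it as *the symmetry*.

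**Remark 1.2.** The shifted Schur functions satisfy the Giambelli identity and the Pieri rule $s^*_\mu\,(s^*_{(1)}-|\mu|)=\sum_{\lambda\searrow\mu}s^*_\lambda$. The one-row functions generate the algebra freely [OO]. Hence the functions $\phi$ are exactly the functions $(-1)^{|\lambda|}\pi(s^*_\lambda)$.

We call $H$ *positive* if $\phi(\lambda)\ge0$ for all $\lambda$. This property is preserved by coefficientwise limits.

Let $H$ be positive. By (ii), if $\phi(\mu)=0$, then $\phi$ vanishes on all diagrams containing $\mu$. In particular, $t=0$ only for $H=1$. Also $\sum_{|\lambda|=n}\dim\lambda\,\phi(\lambda)=(t)_n$, so that
$$
m_{pq}\le (t)_{p+q+1}\Big/\binom{p+q}{p}.\tag{1.5}
$$
Therefore the first series in (1.3) converges in a right half-plane, and the second converges in a left half-plane. We denote their sums by $H^+$ and $1/H^-$, and call $H^\pm$ the *sums* of $H$. Identity (1.4) holds for $H^+(v)/H^-(w)$ when $v$ and $-w$ are large.

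If $H$ converges near infinity, then $H^+=H^-=H$. Indeed, the remainder after $k$ terms in the first series is a contour integral containing the factor $(u+\frac12)_k/(v+\frac12)_k$ with $u$ bounded. It tends to zero for large $v$. The second series is treated by the symmetry.

## §2. The classification theorem

**Definition 2.1.** A series $H$ is of the *first kind* if it is the expansion at infinity of a function
$$
H(v)=e^{\gamma/(v-c)}\prod_{i\ge1}\frac{v-c+\beta_i}{v-c-\alpha_i},\tag{2.1}
$$
where $c\in\mathbb R$, $\alpha_i,\beta_i,\gamma\ge0$ and $\sum(\alpha_i+\beta_i)<\infty$, and if the following condition holds. Every half-integer $x$ with $0<x<c$ is a zero of $H$, and every half-integer $x$ with $c<x<0$ is a pole of $H$.

The condition is vacuous when $|c|\le\frac12$.

A *Laguerre–Pólya function* is a nonzero locally uniform limit of real polynomials with real roots. These are exactly the functions
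$$
Ce^{-\kappa v^2+\delta v}\,v^m\prod_\nu(1-v/\nu)e^{v/\nu}\tag{2.2}
$$
with $C\neq0$, $\delta$ and $\nu$ real, $\kappa\ge0$, and $\sum\nu^{-2}<\infty$; see [L]. If such a function has a zero, then its derivative has only real zeros, and its modulus strictly increases with $|\operatorname{Im}v|$ on each vertical line.

**Definition 2.2.** A *marked function* is a Laguerre–Pólya function $\Psi$ together with a division of its zeros, counted with multiplicity, into two sequences
$$
a_1\ge a_2\ge\cdots,\qquad b_1\le b_2\le\cdots .
$$
Each sequence may be empty, finite or infinite. We require that at real points $x$ other than the zeros,
$$
\operatorname{sgn}\Psi(x)=(-1)^{\#\{i:\,a_i>x\}+\#\{j:\,b_j<x\}}.\tag{2.3}
$$
We put $\Theta(v)=\pi^{-1}\cos(\pi v)\,\Psi(v)$.

No inequality between the $a_i$ and the $b_j$ is assumed. Condition (2.3) only fixes the sign of $C$ in (2.2).

**Theorem 2.3.**

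(A) *Every series of the first kind is positive.*

(B) *For every marked function $\Psi$ there is a unique pair of meromorphic functions $H^\pm$ on $\mathbb C$ with the following properties.*

- (a) *$H^+/H^-=1+1/\Theta$.*
- (b) *The poles of $H^+$ are the $a_i$ together with $-\frac12,-\frac32,\dots$. The zeros of $H^-$ are the $b_j$ together with $\frac12,\frac32,\dots$. Multiplicities are counted.*
- (c) *Some vertical line $\mathcal L$ has all zeros of $H^+$ strictly to its left and all poles of $H^-$ strictly to its right.*
- (d) *$H^+(v)\to1$ as $|v|\to\infty$ in every right half-plane, and $H^-(v)\to1$ as $|v|\to\infty$ in every left half-plane.*

*These functions are the sums of a positive series $H$. We call such a series one of the second kind.*

(C) *Every positive series is either of the first kind, or of the second kind for exactly one marked function. The two cases exclude each other.*

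**Example 2.4.** For the z-systems, $h_k=(z)_k(z')_k/k!$ and $e_k=(-z)_k(-z')_k/k!$. Gauss's summation formula gives
$$
H^+(v)=\frac{\Gamma(v+\frac12)\,\Gamma(v+\frac12-z-z')}{\Gamma(v+\frac12-z)\,\Gamma(v+\frac12-z')},\qquad
\Psi(v)=\frac{\pi\cos\pi(v-z-z')}{\sin\pi z\,\sin\pi z'} .
$$
The marking is $a_i=z+z'+\frac12-i$ and $b_j=z+z'-\frac12+j$. Condition (2.3) says that $\sin\pi z\sin\pi z'>0$, and (c) says that $|\operatorname{Re}(z-z')|<1$. For real $z+z'$, these conditions single out the principal and complementary series of [O, Proposition 2.2].

**Example 2.5.** A constant $\Psi$ can be written as $\pi/\cos\pi u$, where $0\le u<\frac12$ or $u$ is purely imaginary. Then
$$
H^+(v)=\frac1{H^-(-v)}=\frac{\Gamma(\frac v2+\frac14)\,\Gamma(\frac v2+\frac34)}{\Gamma(\frac{v+1+u}2)\,\Gamma(\frac{v+1-u}2)},\qquad
h_k=\frac{(\frac12+u)_k(\frac12-u)_k}{2^k\,k!}.
$$
The formula for $h_k$ is Bailey's summation of ${}_2F_1$ at the point $\frac12$.

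The proof of Theorem 2.3 uses three classical results.

- **Edrei–Thoma** [E, T]. If $\eta_0=1$, $\eta_k=0$ for $k<0$, and $\det[\eta_{\lambda_i-i+j}]\ge0$ for all $\lambda$, then $\sum\eta_kx^k=e^{\gamma x}\prod(1+\beta_ix)/(1-\alpha_ix)$, with nonnegative summable parameters.
- **Schoenberg** [S]. Let $k\ge0$ be a function on $\mathbb R$ with $0<\int k<\infty$, such that the kernel $k(u-u')$ is totally nonnegative. Then, near the imaginary axis, $\int e^{-vu}k(u)\,du$ is the reciprocal of a Laguerre–Pólya function.
- **Cryer** [C]; see also [A, §2]. An invertible lower triangular matrix is totally nonnegative if all its minors with consecutive initial columns and arbitrary rows are nonnegative.

We also use the fact that a totally nonnegative square matrix has real nonnegative eigenvalues [A].

## §3. A finite model

Fix $N\ge2$ and $C>0$. Let $\mathcal A$ and $\mathcal B$ be finite multisets of real numbers. Assume that $\mathcal A$ contains $-\frac12,\dots,-N+\frac12$ and that $\mathcal B$ contains $\frac12,\dots,N-\frac12$. Put $n=|\mathcal B|$, $D=|\mathcal A|+|\mathcal B|$, and
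$$
\Theta_N(v)=C\prod_{a\in\mathcal A}(v-a)\prod_{b\in\mathcal B}(b-v).
$$
Let $x_1,\dots,x_D$ be the roots of $1+\Theta_N$, in order of nonincreasing real part. Set
$$
H_N^+=\frac{\prod_{i>n}(v-x_i)}{\prod_{\mathcal A}(v-a)},\qquad
H_N^-=\frac{\prod_{\mathcal B}(v-b)}{\prod_{i\le n}(v-x_i)},\qquad
t_N=\sum_{i\le n}x_i-\sum_{\mathcal B}b .
$$
Then $H_N^+/H_N^-=1+1/\Theta_N=1+O(v^{-D})$.

**Lemma 3.1.** *The functions $H_N^\pm$ are real, and the following holds.*

(i) *For the series $H_N^-$, we have $\phi(\lambda)>0$ for all $\lambda$ inside the $N\times N$ square.*

(ii) *For every enumeration $a'_1,a'_2,\dots$ of $\mathcal A$,*
$$
H_N^+=1+\sum_{k=1}^{|\mathcal A|}\frac{c_k}{(v-a'_1)\cdots(v-a'_k)}\qquad\text{with } c_k>0 .
$$
*The same is true for $1/H_N^-$, with the factors $b-v$, $b\in\mathcal B$.*

(iii) *$\operatorname{Re}x_n\le1+t_N/2$ and $\operatorname{Re}x_{n+1}\ge-1-t_N/2$.*

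*Proof.* List first $\mathcal B$ and then $\mathcal A$, each in any order, as $\nu_1,\dots,\nu_D$. Define an operator $J$ on $\mathbb R^D$ by
$$
(Jw)_k=w_{k+1}+\nu_kw_k,\qquad w_{D+1}:=(-1)^{n-1}C^{-1}w_1 .
$$
Its characteristic polynomial is proportional to $1+\Theta_N$.

Let $J$ act on $\bigwedge^n\mathbb R^D$ as a derivation. Its off-diagonal entries describe the moves of $n$ excluding particles on a circle. They are nonnegative, because the sign in $w_{D+1}$ cancels the sign of the cyclic permutation. The matrix is irreducible.

By the Perron–Frobenius theorem, exactly one eigenvalue has maximal real part. It is simple and has a positive eigenvector. Since the eigenvalues are the sums of $n$ of the $x_i$, we get $\operatorname{Re}x_n>\operatorname{Re}x_{n+1}$. Hence $P(v)=\prod_{i\le n}(v-x_i)$ is real.

For a polynomial $g$ put
$$
w_k(g)=\operatorname{Res}\Big[\frac{g(v)}{P(v)}\prod_{l<k}(v-\nu_l)\Big].
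$$
Then $Jw(g)=w(vg)$. The vectors $w(g)$ form an invariant subspace of dimension $n$, on which $J$ has characteristic polynomial $P$. Its top exterior power is therefore spanned by the Perron–Frobenius vector. So all its Plücker coordinates are nonzero and have the same sign.

(i) Choose the order so that $\nu_{n+i}=\frac12-i$ for $-N<i\le N$. By (1.1), $w_{n+k}(g)=(gH_N^-\varepsilon_0)_k$ for $-N<k\le N$. Also $w_k(g)=0$ when $k\le n-N$ and $\deg g<N$. Thus $\phi(\lambda)$ is the ratio of two Plücker coordinates.

(ii) With $\mathcal A$ in the given order, $c_k=\operatorname{Res}[H_N^+\prod_{i<k}(v-a_i')]$. Here $H_N^+$ can be replaced by $H_N^-$, so $c_k=w_{n+k}(1)$. This is the ratio of the Plücker coordinates for $\{1,\dots,n-1,n+k\}$ and $\{1,\dots,n\}$. The second claim follows by replacing $v$ with $-v$.

(iii) The off-diagonal entries of $J$ on $\bigwedge^{n+2}$ and on $\bigwedge^{n-2}$ are also nonnegative. So in each case the largest real part of an eigenvalue is at least every diagonal entry. In both cases $\sum_{\mathcal B}b-2$ is a diagonal entry. This gives
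$$
\operatorname{Re}(x_{n+1}+x_{n+2})\ge-t_N-2,\qquad \operatorname{Re}(x_{n-1}+x_n)\le t_N+2 ,
$$
and (iii) follows. ∎

*Proof of Theorem 2.3(A).* By passing to limits, it suffices to treat a finite product
$$
H=\prod_{i=1}^r\frac{v-b_i}{v-a_i},\qquad b_i\le c\le a_i,
$$
that satisfies the condition on half-integers.

Let $\mathcal A$ consist of the $a_i$ and those of $-\frac12,\dots,-N+\frac12$ that are at most $c$. Let $\mathcal B$ consist of the $b_i$ and those of $\frac12,\dots,N-\frac12$ that are at least $c$. The condition on half-integers shows that Lemma 3.1 applies.

As $C\to\infty$, the roots $x_1,\dots,x_n$ tend to the $n$ largest elements of $\mathcal A\cup\mathcal B$. These are the $a_i$ and the half-integers that were added to $\mathcal B$. Hence $H_N^-\to H$. Since $N$ is arbitrary, $H$ is positive. ∎

## §4. Removal of poles

To a positive series $H$ we attach the pair
$$
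F=H(v)\,\varepsilon_0(v)=\sum h_k\varepsilon_k(v),\qquad E=\frac{\varepsilon_0(-v)}{H(v)}=\sum e_k\varepsilon_k(-v).
$$
We call $(F,E)$, and each of its translates $(F(v+n),E(v+n))$ with $n\in\mathbb Z$, a *positive pair*. For a translate, positivity is expressed by the determinants (1.2) with the row indices increased by $n$. The symmetry replaces $(F,E)$ by $(E(-v),F(-v))$.

We use the same letters for the sums of these series. Multiplication by $v$ commutes with summation in a sufficiently remote half-plane, by (1.5).

If the series $F$ terminates, put $a(F)=-\infty$. Otherwise all its coefficients, starting from the leading one, are positive. The determinants for two-row diagrams then show that
$$
r_k=\frac{(vF)_k}{F_k}=\frac{F_{k+1}}{F_k}-k+\frac12
$$
is nonincreasing. Put $a(F)=\lim r_k\in[-\infty,\infty)$. Symmetrically, put $b(E)=-a(E(-v))$. We call $a(F)$ and $b(E)$ the *exponents* of the pair.

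**Lemma 4.1.** *Let $(F,E)$ be attached to a positive series $H$, and let $a=a(F)$.*

(i) *We have $h_k=k!\,k^{a-3/2+o(1)}$. For $a=-\infty$ this means that $h_k/k!$ decays faster than any power. The series $F$ converges for $\operatorname{Re}v>a$. If $a$ is finite, then $F(v)\to+\infty$ as $v\downarrow a$.*

(ii) *The series $H$ is the asymptotic expansion of $H^+$ as $|v|\to\infty$, uniformly in each half-plane $\operatorname{Re}v\ge x$ with $x>a$.*

(iii) *For fixed $q$, we have $m_{pq}=O(p^qh_{p+1})$. If $a$ is finite, then $m_{pq}=O(h_{p+1})$.*

*Proof.* (i) The asymptotics follows from $h_{k+1}/h_k=k-\frac12+r_k$. Since $r_k\ge a$, we also have $h_k\ge\mathrm{const}\cdot k!\,k^{a-3/2}$ when $a$ is finite. Now use $\varepsilon_k(v)\sim k^{1/2-v}/k!$.

(ii) If $x+l+\frac12>0$ and $k\ge l$, then
$$
|(v+\tfrac12)_k|\ge|(v+\tfrac12)_l|\,(x+l+\tfrac12)_{k-l}.
$$
So the tail of the series from the $l$th term on is $O(|v|^{-l})$.

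(iii) The first bound follows from (0.1) by induction on $q$. For the second, total nonnegativity gives $m_{p+1,q}\ge m_{pq}h_{p+2}/h_{p+1}$. Together with (0.1), this gives
$$
m_{p,q+1}\le(q+\tfrac12-a)\,m_{pq}+e_{q+1}h_{p+1}.\qquad∎
$$

**Lemma 4.2.** *Let $(F,E)$ be a positive pair with finite $a=a(F)$. Then*
$$
F'=(v-a)F,\qquad E'=\frac{E}{a-v}
$$
*is a positive pair, and $a(F')\le a$. If neither $E$ nor $E'$ terminates, then $b(E')=\min(a,b(E))$.*

*Proof.* After a translation, $(F,E)$ is attached to a series $H$. The new pair is the translate with $n=-1$ of the pair attached to the series $H'$ defined by $H'(v-1)=H(v)(v-a)/(v-\frac12)$.

For every $f\in W=\mathbb R[v]F$ the limit $\ell(f)=\lim_k f_k/h_k$ exists. It suffices to check this on the basis $f^{(q)}$. There, the ratio $m_{pq}/m_{p0}$ is nondecreasing in $p$ by total nonnegativity, and it is bounded by Lemma 4.1(iii).

Put $u_k=f_k/h_k$. By (1.1),
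$$
(vf)_k/h_k=r_ku_{k+1}+(k-\tfrac12)(u_{k+1}-u_k).
$$
Thus $k(u_{k+1}-u_k)$ has a limit. This limit is zero, because $u_k$ converges. Hence $\ell(vf)=a\,\ell(f)$, and $\ell$ vanishes on $\mathbb R[v]F'$.

Write the determinant (1.2) for the diagram $(k,\lambda_1,\lambda_2,\dots)$ using the columns $F,F',vF',\dots$. Divide its first row by $h_k$ and let $k\to\infty$. That row tends to $(1,0,\dots,0)$, and the remaining minor is the determinant attached to $F'$ and $\lambda$. This proves positivity.

Since $F'_k=(r_k-a)F_k=o(F_k)$, Lemma 4.1(i) gives $a(F')\le a$.

Finally, let $b'=b(E')$. From $E=(a-v)E'$ we see that the ratio of the $k$th coefficients of $E$ and $E'$ tends to $a-b'$. So $b'\le a$. By Lemma 4.1(i), $b(E)=b'$ if $b'<a$, and $b(E)\ge b'$ if $b'=a$. ∎

We call this operation an *$a$-removal*. The symmetric operation, a *$b$-removal*, is defined when $b=b(E)$ is finite and gives the pair $(F/(v-b),\,(b-v)E)$. When the series involved do not terminate, it replaces the exponent $a$ by $\max(a,b)$.

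## §5. A totally nonnegative kernel

Let $H$ be positive. Put $f_p(s)=e^{-s/2}(1-e^{-s})^p/p!$ and $f_{-1}=0$. Then
$$
f_p'=f_{p-1}-(p+\tfrac12)f_p,\qquad \int_0^\infty e^{-vs}f_p(s)\,ds=\frac1{(\frac12+v)_{p+1}} .
$$
For $L=0,1,\dots$ and $s,s'\ge0$ define
$$
\mathcal M_L(s,s')=e^{-L(s+s')}\sum_{p,q}m_{L+p,L+q}\,f_p(s)f_q(s'),
$$
$$
A_L(s)=e^{-Ls}\sum_ph_{L+p+1}f_p(s),\qquad B_L(s)=e^{-Ls}\sum_qe_{L+q+1}f_q(s).
$$
These series converge by (1.5). The kernel $f_p(s)$ is totally nonnegative, so $\mathcal M_L$ is totally nonnegative by the Cauchy–Binet formula. Equation (0.1) becomes
$$
(\partial_s+\partial_{s'})\,\mathcal M_L(s,s')=A_L(s)B_L(s').\tag{5.1}
$$

We omit the index when $L=0$. Let $A^\circ$ and $B^\circ$ be the convolution inverses on the half-line, defined by
$$
(\delta+A)*(\delta+A^\circ)=\delta,\qquad(\delta+B)*(\delta+B^\circ)=\delta .
$$
They are continuous functions with $A^\circ(0)=B^\circ(0)=-t$, and
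$$
\int_0^\infty e^{-vs}A^\circ(s)\,ds=\frac1{H^+(v)}-1,\qquad\int_0^\infty e^{vs}B^\circ(s)\,ds=H^-(v)-1 .\tag{5.2}
$$

For $T>0$ and $\xi=1-e^{-T}$, consider the probability distribution on all Young diagrams
$$
M_\xi(\lambda)=(1-\xi)^t\,\xi^{|\lambda|}\,\phi(\lambda)\,\frac{\dim\lambda}{|\lambda|!}.\tag{5.3}
$$

**Proposition 5.1.** *Under $M_\xi$, the variable $d(\lambda)$ is distributed as a sum of independent Bernoulli variables, and*
$$
0\le\mathbb E\,d(\lambda)=tT-\int_0^T(T-r)A^\circ(r)B^\circ(r)\,dr\le tT .\tag{5.4}
$$

*Proof.* Regard $\mathcal M$ as an operator on $L^2(0,T)$. Its series converges in trace norm. The Gram matrix of the functions $f_p$ is
$$
\int_0^Tf_pf_q\,ds=\frac{\xi^{p+q+1}}{p!\,q!\,(p+q+1)} .
$$
Its minors are the numbers $\xi^{|\lambda|}\dim\lambda/|\lambda|!$; see [O, (2.7) and §8]. Hence
$$
\det(1+y\mathcal M)=e^{tT}\,\mathbb E\,y^{d(\lambda)}.
$$

The nonzero eigenvalues of a finite truncation of $\mathcal M$ are those of a product of two totally nonnegative matrices, so they are positive. Passing to the limit, $\det(1+y\mathcal M)=\prod(1+y\ell_i)$ with $\ell_i\ge0$. This proves the first claim, and it gives
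$$
\mathbb E\,d=\sum\frac{\ell_i}{1+\ell_i}\le\sum\log(1+\ell_i)=tT .
$$

We have $\mathcal M(s,0)=A(s)$ and $\mathcal M(0,s)=B(s)$. Integrating (5.1) along diagonals gives $1+\mathcal M=(1+\mathbf A)(1+\mathbf B^*)$, where bold letters denote Volterra convolution operators on $L^2(0,T)$. Therefore
$$
\mathcal M(1+\mathcal M)^{-1}=1-(1+\mathbf B^{\circ*})(1+\mathbf A^\circ).
$$
This trace class operator has a continuous kernel, whose value at $(s,s)$ is $t-\int_0^{T-s}A^\circ B^\circ\,dr$. Its trace is $\mathbb E\,d$, which gives (5.4). ∎

**Corollary 5.2.** *Suppose that $H^\pm$ extend meromorphically to $\mathbb C$. Suppose also that $H^+=1+t/v+O(v^{-2})$ at infinity in every right half-plane, and that the same holds for $H^-$ in every left half-plane. Let $x^+$ be the largest real part of a zero of $H^+$, and let $x^-$ be the smallest real part of a pole of $H^-$.*

*Then $x^+\le x^-$. If equality holds, these zeros and poles on the line $\operatorname{Re}v=x^+$ are not all real.*

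*Proof.* We may assume that both a zero and a pole exist. Invert (5.2) and move the contours past the first singularities. For some $\epsilon>0$ we get
$$
A^\circ(r)B^\circ(r)=e^{(x^+-x^-)r}\big(Q(r)+O(e^{-\epsilon r})\big).
$$
Here $Q$ is the product of two nonzero exponential polynomials with imaginary frequencies, so $Q\not\equiv0$.

If $x^+>x^-$, the Laplace transform of $A^\circ B^\circ$ has a pole in the open right half-plane. But (5.4) shows that it continues holomorphically there.

If $x^+=x^-$ and the singularities on this line are real, then $Q$ is an ordinary polynomial. The integral in (5.4) then grows at least like $T^2$ in absolute value, which is impossible. ∎

**Proposition 5.3.** *Suppose that $H$ is not rational and that its exponents satisfy $a<b$. Then there is a Laguerre–Pólya function $\Psi$, positive on $(a,b)$, such that*
$$
F(v)E(v)=\frac{\cos\pi v}{\pi}+\frac1{\Psi(v)},\qquad a<\operatorname{Re}v<b .\tag{5.5}
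$$

*Proof.* Take $L$ so large that $I=(a,b)\cap(-L-\frac12,L+\frac12)$ is nonempty. By Lemma 4.1, for every $x\in I$ the functions $A_L(s)$ and $\mathcal M_L(s,0)$ are $O(e^{xs})$. Likewise, $B_L(s)$ and $\mathcal M_L(0,s)$ are $O(e^{-xs})$.

By (5.1), the following limit exists:
$$
k(u)=\lim_{r\to\infty}\mathcal M_L(u+r,r)=k_0(u)+\int A_L(u+r)B_L(r)\,dr .
$$
Here $A_L$ and $B_L$ are extended by zero, $k_0(u)=\mathcal M_L(u,0)$ for $u\ge0$, and $k_0(u)=\mathcal M_L(0,-u)$ for $u\le0$. The kernel $k(u-u')$ is totally nonnegative, being a limit of such kernels.

For $\operatorname{Re}v\in I$ we have $\int e^{-vu}k(u)\,du=Z(v,v)$, where
$$
Z(v,w)=\int_0^\infty e^{-vs}\mathcal M_L(s,0)\,ds+\int_0^\infty e^{ws}\mathcal M_L(0,s)\,ds
+\int_0^\infty e^{-vs}A_L\,ds\int_0^\infty e^{ws}B_L\,ds .
$$
For large $v$ and $-w$, equation (5.1) shows that $Z(v,w)$ is $v-w$ times the double Laplace transform of $\mathcal M_L$. By (1.4), this gives
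$$
Z(v,w)=(\tfrac12+v)_L(\tfrac12-w)_L\Big(\frac{H^+(v)}{H^-(w)}-1\Big)-(v-w)R(v,w),
$$
where $R$ comes from the terms with $p<L$ or $q<L$. By Lemma 4.1(iii), $R$ is holomorphic for $\operatorname{Re}v>\inf I$ and $\operatorname{Re}w<\sup I$. We continue the identity analytically and put $w=v$:
$$
\int e^{-vu}k(u)\,du=(\tfrac12+v)_L(\tfrac12-v)_L\Big(\frac{H^+(v)}{H^-(v)}-1\Big).\tag{5.6}
$$

If $k=0$ almost everywhere, then $H^+$ and $H^-$ together define a meromorphic function on $\mathbb C$. It tends to $1$ at infinity by Lemma 4.1(ii), so it is rational. Then $H$ is rational, contrary to the assumption.

Hence Schoenberg's theorem applies to $e^{-xu}k(u)$ for $x\in I$. It shows that (5.6) equals $1/\Psi_L$, where $\Psi_L$ is a Laguerre–Pólya function, positive on $I$. The function
$$
\Theta=(\tfrac12+v)_L(\tfrac12-v)_L\,\Psi_L=(H^+/H^--1)^{-1}
$$
does not depend on $L$. So it vanishes at all half-integers. Therefore
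$$
\Psi=\frac{\pi\Theta}{\cos\pi v}=\Gamma(L+\tfrac12+v)\,\Gamma(L+\tfrac12-v)\,\Psi_L
$$
is a Laguerre–Pólya function, and it is positive on $(a,b)$. Since $FE=\pi^{-1}\cos(\pi v)\,H^+/H^-$, we obtain (5.5). ∎

## §6. Necessity

**Proposition 6.1.** *A positive rational series is of the first kind.*

*Proof.* Let $H\ne1$. The function $F=H/\Gamma(v+\frac12)$ has finitely many poles. By Lemma 4.1(i), each $a$-removal removes one of them. After $r$ removals, with exponents $a_1\ge\dots\ge a_r$, we reach an entire function $\tilde F=F\prod_l(v-a_l)$. By (1.1), its series terminates:
$$
\tilde F=\sum_{k=-r}^K\tilde F_k\varepsilon_k,\qquad\tilde F_k>0 .
$$
Thus the poles of $H$ lie among the $a_l$ and the points $-p-\frac12$ with $0\le p<K$. In particular, they are real. Each of the latter points is indeed a pole of $H$, because
$$
\tilde F(-p-\tfrac12)=\sum_{k>p}\frac{\tilde F_k}{(k-p-1)!}>0 .
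$$

If $r\ge1$, let $\hat F$ be the series before the last removal. Its coefficients are positive, and
$$
0=\tilde F_{K+1}=\hat F_{K+2}-(K+\tfrac12+a_r)\hat F_{K+1}.
$$
So $a_r>-K-\frac12$. It follows that every negative half-integer lying above some pole of $H$ is a pole of $H$.

By the symmetry, the zeros of $H$ are real, and every positive half-integer lying below some zero is a zero. By Corollary 5.2, the largest zero is less than the smallest pole. Take for $c$ the point nearest to $0$ in the closed interval between them. ∎

From now on, $H$ is positive and not rational. Then none of the series obtained by removals terminates.

Let $a_1\ge a_2\ge\cdots$ be the exponents met in successive $a$-removals from $(F,E)$. Let $b_1\le b_2\le\cdots$ be those met in successive $b$-removals from $(F,E)$. Each process stops if it meets an infinite exponent. Put
$$
F_{ij}=F\,\frac{\prod_{l\le i}(v-a_l)}{\prod_{l\le j}(v-b_l)},\qquad
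E_{ij}=E\,\frac{\prod_{l\le j}(b_l-v)}{\prod_{l\le i}(a_l-v)} .
$$

Suppose that $a_{i'+1}\ge b_{j'+1}$ whenever $i'\le i$, $j'\le j$ and $(i',j')\ne(i,j)$. Then
$$
(F_{ij},E_{ij})\ \text{is a positive pair with exponents } a_{i+1},\,b_{j+1}.\tag{6.1}
$$
This follows from Lemma 4.2 by induction on $i+j$. For $i,j\ge1$, the pair is the $a$-removal of the pair with index $(i-1,j)$, so its second exponent is $\min(a_i,b_{j+1})=b_{j+1}$. It is also the $b$-removal of the pair with index $(i,j-1)$, so its first exponent is $\max(a_{i+1},b_j)=a_{i+1}$. When $i=0$ or $j=0$, one exponent is given by definition and the other by the same argument.

**Proposition 6.2.** *If $a_i\ge b_j$ for all $i$ and $j$, then $H$ is of the first kind.*

*Proof.* Here (6.1) holds for all $i,j$. The series $H\prod_{l\le N}(v-a_l)/(v-b_l)$ is positive, and its coefficient of $1/v$ is $t-\sum_{l\le N}(a_l-b_l)$. Hence $\sum(a_l-b_l)\le t$. So the $a_l$ decrease and the $b_l$ increase to a common limit $c$, and the series
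$$
H_\infty=H\prod_{l\ge1}\frac{v-a_l}{v-b_l}=\sum_{k\ge0}\frac{\eta_k}{(v-c)^k}
$$
is well defined.

Put $F_\infty=H_\infty\varepsilon_0$. For every $n\in\mathbb Z$, the series $F_{N+n,N}$ converges coefficientwise to $(v-c)^nF_\infty$ as $N\to\infty$. So all the determinants attached to $(v-c)^nF_\infty$ are nonnegative.

Consider the lower unitriangular matrix
$$
X_{kl}=\big((v-c)^{-l}F_\infty\big)_k,\qquad -L\le k,l\le L .
$$
Its minors with consecutive initial columns are among the determinants just mentioned. By Cryer's theorem, $X$ is totally nonnegative.

By (1.1), unitriangular operations on the rows $k=1,\dots,d$ turn their entries into
$$
\operatorname{Res}\big[(v-c)^{k-1-l}H_\infty\big]=\eta_{k-l}.
$$
Choosing the columns $l=j-\lambda_j$, $1\le j\le d$, we obtain $\det[\eta_{\lambda_j-j+k}]\ge0$ for every $\lambda$. By the Edrei–Thoma theorem, $H_\infty$ has the form (2.1). Hence so does $H$.

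Let $x=q+\frac12$ be a half-integer with $0<x<c$. Choose $j$ such that $b_{j+1}>x$. The series $E_{0j}$ converges at $x$. Its sum there is positive, because $\varepsilon_k(-x)=1/\Gamma(k-q)$ is zero for $k\le q$ and positive for $k>q$. On the other hand,
$$
E_{0j}(v)=\frac{\prod_{l\le j}(b_l-v)}{H(v)\,\Gamma(\frac12-v)} .
$$
Therefore $H(x)=0$. The condition on poles follows by the symmetry. ∎

**Proposition 6.3.** *In the remaining case, the finite numbers among the $a_i$ and $b_j$ mark a Laguerre–Pólya function $\Psi$, and the sums $H^\pm$ satisfy (a)–(d) of Theorem 2.3.*

*Proof.* Choose $(i,j)$ with $a_{i+1}<b_{j+1}$ and with $i+j$ minimal. Then (6.1) holds. Apply Proposition 5.3 to a translate of this pair, and note that $F_{ij}E_{ij}=(-1)^{i+j}FE$. We obtain a Laguerre–Pólya function $\Psi$ such that
$$
FE=\frac{\cos\pi v}{\pi}+\frac1\Psi=\frac{1+\Theta}{\Psi},\qquad(-1)^{i+j}\Psi>0\ \text{ on }(a_{i+1},b_{j+1}).\tag{6.2}
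$$
This identity continues $F$ and $E$ meromorphically to $\mathbb C$, and it gives (a).

*The poles of $F$ and $E$.* By Lemma 4.1(i), each $a$-removal removes one pole of $F$, and the result is holomorphic to the right of the next exponent. Since $F$ is meromorphic, the $a_l$ tend to $-\infty$ or reach it. Thus the poles of $F$ are exactly the finite $a_l$, with multiplicities. Likewise, the poles of $E$ are the finite $b_l$.

Applying Lemma 4.1(ii) after sufficiently many removals gives the hypotheses of Corollary 5.2. In particular, (d) holds.

*There is no cancellation in the product $FE$.* Suppose that $F$ has a pole at $x$ and that $E(x)=0$. First remove all poles of $E$ lying below $x$ by $b$-removals. Then remove all poles of the new $F$ lying above $x$ by $a$-removals.

The resulting pair $(\tilde F,\tilde E)$ has first exponent $x$. Its second exponent exceeds $x$, by Lemma 4.2. Also $\tilde E(x)=0$. One more $a$-removal gives the series $\tilde E/(x-v)$, whose exponent is $x$ by Lemma 4.2. By Lemma 4.1(i), it has a pole at $x$. This is a contradiction. Symmetrically, $F$ does not vanish at a pole of $E$.

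By (6.2), the zeros of $\Psi$ are therefore the $a_l$ together with the $b_l$. The zeros of $F$ together with those of $E$ are the roots of $1+\Theta$. None of these roots is a half-integer, which gives (b).

By minimality of $i+j$, a point of $(a_{i+1},b_{j+1})$ has exactly $i$ of the $a_l$ above it and exactly $j$ of the $b_l$ below it. So (6.2) gives (2.3) at that point, and hence everywhere.

*Separation.* Corollary 5.2 gives $x^+\le x^-$. Suppose that equality holds. By the monotonicity of $|\Theta|$ on vertical lines, the roots of $1+\Theta$ on this line form one conjugate pair or one real point. Both $F$ and $E$ are real and have a zero on the line, so they have a common zero there. It is a zero of $\Theta'$, and hence it is real. This contradicts Corollary 5.2, and (c) follows. ∎

## §7. Existence and uniqueness in the second series

Fix a marked function $\Psi$.

**Lemma 7.1.** *At most one pair $H^\pm$ satisfies (a)–(d).*

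*Proof.* By (a)–(c), the zeros of $H^+$ are exactly the roots of $1+\Theta$ to the left of $\mathcal L$. Given two pairs, number them so that $\mathcal L_1$ is not to the right of $\mathcal L_2$. Then $H_2^+/H_1^+=H_2^-/H_1^-$ is entire. By (d), it tends to $1$ at infinity, so it equals $1$. ∎

**Proposition 7.2.** *There is a positive series whose sums extend meromorphically and satisfy (a) and (b).*

*Proof.* *Step 1: approximation.* Truncate the product (2.2) for $\Theta$. Replace the resulting factor $e^{-\kappa v^2+\delta_Nv}$ by $(1-\kappa v^2/L)^L(1+\delta_Nv/L)^L$, with $L=L(N)$ large. This gives polynomials $\Theta_N$ as in §3 that converge to $\Theta$ locally uniformly.

The multiset $\mathcal A_N$ consists of $-\frac12,\dots,-N+\frac12$, the $a_i$ with $i\le N$, and auxiliary points tending to $-\infty$. The multiset $\mathcal B_N$ is formed symmetrically. By (2.3), the constant $C$ is positive for large $N$.

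The quotient of $\Theta_N$ by $(\frac12+v)_m(\frac12-v)_m$ has real roots, so its modulus increases with $|\operatorname{Im}v|$. Hence, for every $m$ and every vertical strip of finite width,
$$
|\Theta_N(v)|\ge\mathrm{const}\cdot|\operatorname{Im}v|^{2m}\qquad\text{for }|\operatorname{Im}v|\ge1,\tag{7.1}
$$
uniformly in large $N$.

Put $G_N=1+1/\Theta_N$. By (7.1), the zeros of $G_N$ in a strip remain in a compact set, and they converge to roots of $1+\Theta$. Call a vertical line *regular* if $\Theta(1+\Theta)$ has no zero on it. On a regular line, $G_N'/G_N$ converges, and it decays faster than any given power, uniformly in large $N$.

*Step 2: $t_N$ is bounded above.* Take a regular line $\operatorname{Re}v=c$. Integrating $(v-c)G_N'/G_N$ along it gives
$$
\sum_{\operatorname{Re}x_i>c}(x_i-c)-\sum_{\nu\in\mathcal A_N\cup\mathcal B_N,\ \nu>c}(\nu-c)=O(1).
$$
Consequently,
$$
t_N\le\sum_{\operatorname{Re}x_i>c}(x_i-c)-\sum_{\mathcal B_N}(b-c)
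=O(1)+\sum_{a\in\mathcal A_N,\ a>c}(a-c)+\sum_{b\in\mathcal B_N,\ b<c}(c-b)=O(1).
$$
By Lemma 3.1(iii), the zeros of $H_N^+$ lie in a fixed left half-plane, and the poles of $H_N^-$ lie in a fixed right half-plane.

*Step 3: convergence.* Pass to a subsequence along which each root of $1+\Theta$ attracts a fixed number of zeros of $H_N^+$. For a regular line and $\operatorname{Re}v>c$, the residue theorem gives
$$
\frac{(H_N^+)'(v)}{H_N^+(v)}=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{G_N'(w)}{G_N(w)}\,\frac{dw}{v-w}+\sum_u\frac{\pm1}{v-u}.
$$
The sum runs over the zeros and poles of $H_N^+$ to the right of the line, and those of $H_N^-$ to the left of it. By Step 2, their number is bounded and they converge. So the right-hand side converges.

It is also $O(v^{-2})$ as $v\to+\infty$, uniformly in $N$, because the terms of order $1/v$ cancel. We integrate from $+\infty$. Since the line can be taken arbitrarily far to the left, $H_N^+$ converges to a meromorphic function $H^+$, locally uniformly away from its poles. Then $H_N^-=H_N^+/G_N$ converges to a meromorphic function $H^-$.

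The limits satisfy (a). They satisfy (b), because the roots of $1+\Theta$ are distinct from the zeros of $\Theta$.

*Step 4: identification.* Apply Lemma 3.1(ii), with the enumeration of $\mathcal A_N$ beginning with $-\frac12,-\frac32,\dots$. For $k\le N$, the number $c_k$ is the coefficient $h_k$ of the series $H_N^-$.

Fix $v'$ to the right of all the $\mathcal A_N$. The values $H_N^+(v')$ are bounded, so each $c_k$ is bounded in $N$. Along a further subsequence, the series $H_N^-$ converge coefficientwise to a series $H$. It is positive by Lemma 3.1(i).

For $v>v'$ and $L\le N$, the terms with $k>L$ in Lemma 3.1(ii) add up to at most
$$
\frac{(v'+\frac12)_L}{(v+\frac12)_L}\,H_N^+(v').
$$
This tends to zero as $L\to\infty$, uniformly in $N$. Hence the first series in (1.3) sums to the function $H^+$ of Step 3. The same argument shows that the second sums to $1/H^-$. ∎

*End of the proof of Theorem 2.3.* Properties (a) and (b) determine the marked function from the pair $H^\pm$. They cannot hold for a series of the first kind, since there $H^+=H^-$. So by §6 the series of Proposition 7.2 satisfies (a)–(d) for the given marked function. Together with Lemma 7.1, this proves (B). Part (C) follows from Propositions 6.1–6.3. ∎

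## §8. An application

Let $H\ne1$ be positive. Let $\mathcal P$ be the spectral measure of the coherent system (0.2), so that
$$
\frac{\phi(\lambda)}{(t)_{|\lambda|}}=\int_\Omega\tilde s_\lambda(\omega)\,\mathcal P(d\omega);
$$
see [O, (1.7)].

The distribution $M_\xi$ of (5.3) is a product of two determinants in the Frobenius coordinates. As in [BO2, BOS], the random configuration $\{p_i+\frac12\}\cup\{-q_i-\frac12\}$ is therefore a determinantal point process. Its kernel is $\mathsf L(1+\mathsf L)^{-1}$, where the only nonzero entries of $\mathsf L$ are
$$
\mathsf L(p+\tfrac12,-q-\tfrac12)=\frac{\xi^{(p+q+1)/2}\,m_{pq}}{p!\,q!},\qquad
\mathsf L(-q-\tfrac12,p+\tfrac12)=-\frac{\xi^{(p+q+1)/2}}{p+q+1}.
$$
Thus every marked function gives a family of determinantal processes on the lattice. We do not compute the correlation kernels of their scaling limits here.

The first part of the next theorem extends [O, Theorem 6.1] from the z-systems to the whole family.

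**Theorem 8.1.**

(i) *The measure $\mathcal P$ is concentrated on the face $\gamma=0$ of the Thoma simplex.*

(ii) *If $H$ is of the second kind, then under $M_\xi$, as $\xi\to1$,*
$$
\frac{d(\lambda)}{\log\frac1{1-\xi}}\ \longrightarrow\ \rho=\frac1{2\pi i}\int_{\mathcal L}\frac{dv}{1+\Theta(v)}\qquad\text{in probability}.
$$

*Proof.* (i) The distribution $M_\xi$ is a mixture of the distributions
$$
e^{-r}r^{|\lambda|}\,\tilde s_\lambda(\omega)\,\frac{\dim\lambda}{|\lambda|!}.
$$
Here $\omega=(\alpha,\beta,\gamma)$ has law $\mathcal P$, and $r$ is $\xi/(1-\xi)$ times an independent gamma variable with parameter $t$.

Expand $\tilde s_\lambda(\omega)=\sum_\mu s_\mu(\gamma)\,s_{\lambda/\mu}(\alpha,\beta)$, where all terms are nonnegative. By the skew Cauchy identity [M, I.5], this couples $\lambda$ with a diagram $\mu\subset\lambda$ that has the poissonized Plancherel distribution with parameter $\gamma r$.

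By the limit shape theorem [VK], the mean of $d(\mu)$ is at least a constant times $\sqrt{\gamma r}$ when $\gamma r$ is large. If $\mathcal P(\gamma>0)>0$, we would get $\mathbb E\,d(\lambda)\ge\mathrm{const}\cdot e^{T/2}$ for large $T$. This contradicts (5.4).

(ii) By (c), the product $A^\circ B^\circ$ decays exponentially. Parseval's identity and (5.2) give
$$
\int_0^\infty A^\circ B^\circ\,dr=\frac1{2\pi i}\int_{\mathcal L}\Big(\frac1{H^+}-1\Big)(H^--1)\,dv .
$$
By (a), the integrand equals
$$
-\frac1{1+\Theta}-\Big(\frac1{H^+}-1\Big)-(H^--1).
$$
Closing the contour to the right and to the left, respectively, we find that $1/H^+-1$ and $H^--1$ each have normalized principal value integral $-t/2$. So $\int_0^\infty A^\circ B^\circ\,dr=t-\rho$.

Now (5.4) gives $\mathbb E\,d=\rho T+O(1)$. By Proposition 5.1, the variance of $d$ is at most its mean, and the claim follows. ∎

For the z-systems, the integral equals
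$$
\rho=\frac{(z-z')\sin\pi z\,\sin\pi z'}{\pi\sin\pi(z-z')} .
$$

## References

[A] T. Ando, *Totally positive matrices*, Linear Algebra Appl. **90** (1987), 165–219.

[ASW] M. Aissen, I. J. Schoenberg, A. M. Whitney, *On the generating functions of totally positive sequences I*, J. Analyse Math. **2** (1952), 93–103.

[BO1] A. Borodin, G. Olshanski, *Harmonic functions on multiplicative graphs and interpolation polynomials*, Electron. J. Combin. **7** (2000), R28.

[BO2] A. Borodin, G. Olshanski, *Distributions on partitions, point processes, and the hypergeometric kernel*, Comm. Math. Phys. **211** (2000), 335–358.

[BOS] A. Borodin, G. Olshanski, E. Strahov, *Giambelli compatible point processes*, Adv. in Appl. Math. **37** (2006), 209–248.

[C] C. W. Cryer, *Some properties of totally positive matrices*, Linear Algebra Appl. **15** (1976), 1–25.

[E] A. Edrei, *On the generating functions of totally positive sequences II*, J. Analyse Math. **2** (1952), 104–109.

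[GK] V. Gorbounov, C. Korff, *Quantum integrability and generalised quantum Schubert calculus*, Adv. Math. **313** (2017), 282–356.

[Ka] S. N. Karp, *Moment curves and cyclic symmetry for positive Grassmannians*, Bull. London Math. Soc. **51** (2019), 900–916.

[KOV] S. Kerov, G. Olshanski, A. Vershik, *Harmonic analysis on the infinite symmetric group. A deformation of the regular representation*, C. R. Acad. Sci. Paris Sér. I **316** (1993), 773–778.

[L] B. Ya. Levin, *Distribution of Zeros of Entire Functions*, Amer. Math. Soc., 1980, Chapter VIII.

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[O] G. Olshanski, *Point processes and the infinite symmetric group. Part I: The general formalism and the density function*, with an appendix by A. Borodin, arXiv preprint, 1998.

[OO] A. Okounkov, G. Olshanski, *Shifted Schur functions*, St. Petersburg Math. J. **9** (1998), 239–300.

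[Ri] K. Rietsch, *Quantum cohomology rings of Grassmannians and total positivity*, Duke Math. J. **110** (2001), 523–553.

[Ro] N. A. Rozhkovskaya, *Multiplicative distributions on Young graph*, J. Math. Sci. **96** (1999), 3600–3608.

[S] I. J. Schoenberg, *On Pólya frequency functions I. The totally positive functions and their Laplace transforms*, J. Analyse Math. **1** (1951), 331–374.

[T] E. Thoma, *Die unzerlegbaren, positiv-definiten Klassenfunktionen der abzählbar unendlichen, symmetrischen Gruppe*, Math. Z. **85** (1964), 40–61.

[VK] A. M. Vershik, S. V. Kerov, *Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tableaux*, Soviet Math. Dokl. **18** (1977), 527–531.
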